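\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\medbreak\noindent{\it Proof.}\rm}{\hfill$\square$\medbreak}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Vanishing orders and smoothness\\[1mm] of plurisubharmonic exhaustions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every real $r\ge 0$, we construct a complex threefold that has a plurisubharmonic exhaustion of class $C^r$ and none of class $C^s$ with $s>r$. In particular, no finite smoothness of a plurisubharmonic exhaustion implies weak 1-completeness. For a fixed pair $r<s$, an example can be chosen quasi-projective. It comes from a nef and big line bundle on a projective surface that has a semipositive metric of class $C^r$ and none of class $C^s$.

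\medskip\noindent
{\sl Mathematics Subject Classification}: 32U10, 32U05, 32J25, 32T35
\end{abstract}

\section{Introduction}

A complex manifold is called {\it weakly 1-complete} if it has a $C^\infty$ plurisubharmonic ({\it psh}) exhaustion function. This class contains all holomorphically convex manifolds, as well as the total spaces of seminegative line bundles over compact manifolds. Variants of the definition, with the exhaustion only continuous or of class $C^k$, are also in use \cite{ST}, \cite{BM}. For {\sl strictly} psh exhaustions the choice makes no difference, by Richberg's approximation theorem \cite{Ri}. We are concerned with what happens without strictness.

For a real $r\ge0$, let $C^r$ denote the class of functions with continuous derivatives up to order $[r]$, the top ones being locally H\"older with exponent $r-[r]$ if $r$ is not an integer. We consider the following
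{\it Smoothness Problem: For which $0\le r<s\le\infty$ does the existence of a psh exhaustion of class $C^r$ imply the existence of one of class $C^s$? In particular, is there a finite $k$ such that every manifold with a $C^k$ psh exhaustion is weakly 1-complete?}

The case $r=0$, $s=\infty$ was posed by Nakano in 1980; see the recent preprint \cite{Reg}. It is answered there by a manifold with a locally Lipschitz psh exhaustion and no $C^1$ one. The same preprint shows that on a normal surface any psh exhaustion can be replaced by a smooth one. For bounded psh functions on unbounded domains, a gap between $C^0$ and $C^1$ was found earlier by Harz \cite{Ha}. At the other end of the scale, an example of Brunella \cite{Br} gives a surface with a smooth psh exhaustion and no real analytic one, see \cite{MT}. As far as we know, the problem has been open for all $r\ge1$, including the case of $C^2$ exhaustions. We will show that the implication fails for every pair $r<s$.

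There is a parallel question for line bundles. A nef line bundle need not have a smooth semipositive metric \cite{DPS}; see \cite{To} for the history. Filip and Tosatti \cite{FT} found irrational nef classes on K3 surfaces that contain positive currents with H\"older potentials but no smooth semipositive forms. Koike \cite{Ko} constructed a nef and big line bundle on a projective surface with no smooth semipositive metric. Following the ideas of Ueda theory, he expanded the weights of a metric along a smooth curve on which the bundle is flat, and found an obstruction in the first order terms.

It is natural to try an obstruction of higher order. On a smooth negative curve this gives nothing: the squared norm of a defining section is a smooth psh function near the curve, and its Levi form absorbs all errors of order two or more. We use a {\sl reducible} curve instead. The vanishing orders of a psh function along its components turn out to satisfy the same linear inequalities as those of a holomorphic function, which are classical in the theory of surface singularities \cite{Ar66}, \cite{Li}. These inequalities define a cone, and by a choice of intersection numbers the cone can be made very narrow. The orders of a psh function can be any positive reals, but for a function of class $C^s$ those below $s$ must be integers. The only role of the line bundle is to bound the orders from above, which confines them to a part of the cone where they cannot be integers.

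\medskip
The results are as follows.

(i) For any $0\le r<s$, there is a nef and big line bundle on a smooth projective surface with a semipositive metric of class $C^r$ and none of class $C^s$ (Theorem~\ref{bundle}). Consequently, a closed semipositive $(1,1)$-form with $C^k$ coefficients need not be cohomologous to a smooth semipositive one (Corollary~\ref{forms}).

(ii) For any $0\le r<s$, there is a smooth quasi-projective threefold with a $C^r$ psh exhaustion, containing a compact curve no neighbourhood of which has a $C^s$ psh exhaustion (Theorem~\ref{qproj}).

(iii) For any $r\ge0$, there is a complex threefold with a psh exhaustion of class $C^r$ and none of class $C^s$ for any $s>r$ (Theorem~\ref{exact}).

The separation of $C^0$ from $C^1$ is due to \cite{Reg}, which also deals with H\"older regularity and semipositive metrics. What we claim as new is the range $r\ge1$.

\medskip
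Section~2 contains the two facts on vanishing orders. The curve and the surface are built in Section~3, and the line bundle is studied in Section~4. In Section~5 we pass to exhaustions. Section~6 lists some questions that remain open.

\section{Vanishing orders}

We write $dd^c=\frac{i}{\pi}\partial\bar\partial$. Curves and surfaces are complex, and surfaces are smooth unless stated otherwise.

Let $\Gamma$ be a smooth, locally closed curve in a surface, and let $u$ be a continuous function near $\Gamma$ that vanishes on $\Gamma$. The {\it order} $\ord_\Gamma u\in[0,\infty]$ is the supremum of all $b\ge0$ such that each point of $\Gamma$ has a neighbourhood where
$$u\le K\dist(\cdot,\Gamma)^b$$
for some constant $K$. The bound is one-sided. The order can only increase if $\Gamma$ is replaced by an open subset.

The functions $|f|^c$, with $f$ holomorphic and $c>0$, show that the order of a psh function can be any positive number. Smoothness restricts it.

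\begin{proposition}\label{integer}
Let $u$ be a psh function of class $C^s$, $s>0$, near $\Gamma$, and let $u=0$ on $\Gamma$. Then either $\ord_\Gamma u\ge s$, or $\ord_\Gamma u$ is a positive integer.
\end{proposition}

\begin{proof}
If all derivatives of $u$ of order less than $s$ vanish on $\Gamma$, then $\ord_\Gamma u\ge s$ by Taylor's formula. Otherwise, let $j$, $1\le j<s$, be the least integer such that some derivative of order $j$ is nonzero at some point $q\in\Gamma$. Then $\ord_\Gamma u\ge j$.

Take coordinates $(z,w)$ centered at $q$ with $\Gamma=\{w=0\}$. The derivatives of order $j-1$ vanish identically on $\Gamma$, hence so do those of order $j$ that involve $z$ or $\bar z$. Therefore
$$u(0,w)=Q(w)+o(|w|^j),$$
where $Q\not\equiv0$ is a real homogeneous polynomial of degree $j$ in $w,\bar w$. By the sub-mean value inequality, the mean of $Q$ over the unit circle is nonnegative. So $Q>0$ somewhere on the circle, and $\ord_\Gamma u=j$.
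\end{proof}

The next statement relates the orders along different curves. It needs no smoothness.

\begin{proposition}\label{cone}
Let $C$ be a smooth compact connected curve in a surface, with $C^2<0$. Let $\Gamma_1,\ldots,\Gamma_m$ be disjoint embedded holomorphic discs, $\Gamma_\nu$ meeting $C$ transversally at a single point $q_\nu$. If $u$ is a continuous psh function near $C\cup\Gamma_1\cup\ldots\cup\Gamma_m$ that vanishes on this set, then
$$|C^2|\,\ord_C u\ \ge\ \sum_{\nu=1}^m \ord_{\Gamma_\nu\setminus\{q_\nu\}}u .$$
\end{proposition}

\begin{proof}
We may discard the discs along which the order is zero, and assume that some remain. Take numbers $0<c_\nu<\ord_{\Gamma_\nu\setminus\{q_\nu\}}u$ and $b>0$ such that $b\,|C^2|<\sum c_\nu$. It suffices to show that $\ord_Cu\ge b$.

In a small neighbourhood of $C$, the curves $C$ and $\Gamma_\nu$ are closed divisors. Let $\tau$ and $\tau_\nu$ be their canonical sections, choose smooth metrics on the corresponding line bundles, and put
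$$v_0=b\log|\tau|+\sum_\nu c_\nu\log|\tau_\nu|.$$
Outside the curves, $dd^cv_0$ coincides with a smooth form $\Theta_0$, and
$$\int_C\Theta_0=b\,|C^2|-\sum_\nu c_\nu<0.$$
Solving a Poisson equation on $C$ and extending the solution, we get a smooth function $f$ near $C$ such that $\Theta_0+dd^cf$ restricts to a negative form on $C$. At the points of $C$, the form $dd^c|\tau|^2$ is semipositive with kernel $TC$. So, for large $K_0$, the form $\Theta_0+dd^c(f-K_0|\tau|^2)$ is negative definite on the closure of a relatively compact neighbourhood $W$ of $C$. We take $W$ so small that $u$ is defined near $\overline W$, and set $v=v_0+f-K_0|\tau|^2$.

The function $e^v$ is continuous on $\overline W$ and vanishes exactly on the curves. The compact set $\partial W$ does not meet $C$, so by the choice of $c_\nu$ there is $K>0$ with $u\le Ke^v$ on $\partial W$. We claim that this holds in $W$ as well.

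If not, $u-Ke^v$ attains a positive maximum at a point $x\in W$, which lies outside the curves. Then $Ke^v$ plus a constant is a smooth function touching the psh function $u$ from above at $x$, so $dd^ce^v\ge0$ at $x$. However,
$$dd^ce^v=e^v(dd^cv+dv\wedge d^cv)$$
is negative on the kernel of $\partial v(x)$, and this kernel is nonzero because the dimension is two. This proves the claim. Since $e^v=O(\dist(\cdot,C)^b)$, we get $\ord_Cu\ge b$.
\end{proof}

\begin{remark}{\rm
For $u=|f|$ with $f$ holomorphic, the inequality follows from $\operatorname{div}f\cdot C=0$. This is the relation behind the fundamental cycle \cite{Ar66} and Lipman's semigroup \cite{Li}. In Proposition~\ref{cone}, the function $u$ need not be nonnegative, let alone logarithmically psh.}
\end{remark}

\section{A chain of three curves}\label{sec:chain}

Fix $0\le r<s<\infty$. Choose an integer $\ell\ge s$ and rational numbers $\gamma_1,\gamma_2,\gamma_3$ such that
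$$\gamma_1=\ell,\qquad r<\gamma_3<\gamma_2<s,\qquad \gamma_2-\gamma_3<1.$$
Given a positive integer $d$, let $a_1,a_2,a_3$ be the least integers satisfying
\begin{equation}\label{gam}
a_1\gamma_1>d\gamma_2,\qquad a_2\gamma_2>d(\gamma_1+\gamma_3),\qquad a_3\gamma_3>d\gamma_2 .
\end{equation}

\begin{lemma}\label{narrow}
If $d$ is large enough, then any $\beta_1,\beta_2,\beta_3\in(0,\infty]$ with $\beta_1\le\ell$ and
\begin{equation}\label{bet}
(a_1+1)\beta_1\ge d\beta_2,\qquad a_2\beta_2\ge d(\beta_1+\beta_3),\qquad a_3\beta_3\ge d\beta_2
\end{equation}
satisfy $\beta_3<\beta_2<s$ and $\beta_2-\beta_3<1$.
\end{lemma}

\begin{proof}
The inequalities show that all $\beta_i$ are finite and that
\begin{equation}\label{bounds}
\beta_2\le\frac{\ell(a_1+1)}{d},\qquad
\frac{d}{a_3}\le\frac{\beta_3}{\beta_2}\le\frac{a_2}{d}-\frac{d}{a_1+1}.
\end{equation}
As $d\to\infty$, the bound for $\beta_2$ tends to $\gamma_2<s$, and both bounds for $\beta_3/\beta_2$ tend to $\gamma_3/\gamma_2<1$. Finally,
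$$\beta_2-\beta_3\le\frac{\ell(a_1+1)}{d}\Big(1-\frac{d}{a_3}\Big)\longrightarrow\gamma_2-\gamma_3<1.$$
\end{proof}

\begin{example}{\rm
For $r=2$ and $s=3$, one can take $\ell=3$, $\gamma_2=2.49$, $\gamma_3=2.15$ and $d=12$. Then $(a_1,a_2,a_3)=(10,25,14)$, and (\ref{bounds}) reads $\beta_2\le 11/4$ and $6/7\le\beta_3/\beta_2\le131/132$.}
\end{example}

From now on, $d$ is fixed as in Lemma~\ref{narrow}. We realize these numbers on a projective surface.

\begin{proposition}\label{surface}
There is a smooth projective surface $Y$ with the following properties.
\begin{enumerate}
\item[(i)] It contains a curve $E=C_1\cup C_2\cup C_3$ whose components are smooth, meet transversally, and satisfy
$$C_i^2=-a_i,\qquad C_1\cdot C_2=C_2\cdot C_3=d,\qquad C_1\cap C_3=\emptyset .$$
\item[(ii)] There is a morphism $\pi:Y\to Y'$ onto a normal projective surface that contracts $E$ to a point and is an isomorphism elsewhere.
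\item[(iii)] There are curves $D_+,D_-\subset Y$, each meeting $E$ only at one point $p\in C_1\setminus C_2$. In a chart $\{|z|<2,\ |w|<2\}$ centered at $p$,
$$E=\{w=0\},\qquad D_+=\{z=w^\ell\},\qquad D_-=\{z=0\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
In $\PP^1\times\PP^1$, take the closures of the curves $y=0$, $y=x^d+2$ and $y=1$. They are smooth, with self-intersections $0$, $2d$ and $0$, and the second one meets each of the others transversally in $d$ points. Blow up $a_1$, $a_2+2d$ and $a_3$ distinct points on them, respectively, avoiding their intersections and the point $p=(0,0)$. This gives a surface $S$ with a curve $E$ as in (i). Let $G\subset S$ be the union of the strict transforms of the curves $x=y^\ell$ and $x=0$.

By (\ref{gam}), the divisor $Z=\sum\gamma_iC_i$ satisfies
\begin{equation}\label{Z}
Z\cdot C_i<0,\qquad i=1,2,3.
\end{equation}
The identity
$$\Big(\sum_i t_i\gamma_iC_i\Big)^2=\sum_i t_i^2\gamma_i\,Z\cdot C_i-\sum_{i<j}(t_i-t_j)^2\gamma_i\gamma_j\,C_i\cdot C_j$$
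then shows that the intersection matrix of $E$ is negative definite. By Grauert's criterion \cite{Gr}, there is a contraction $\mu:S\to S'$ of $E$ to a point of a normal compact surface.

The surface $S'$ need not be projective, and $G$ may meet $E$ at points other than $p$. Both defects are removed by passing to an \'etale neighbourhood. By \cite[Thm.~7.3]{Ar70}, compact Moishezon spaces are the same as proper algebraic spaces over $\C$. Hence there are an irreducible normal affine surface $U$ and an \'etale morphism $f:U\to S'$ with exactly one point $o$ over $\mu(E)$. The analytic branches of an algebraic curve at a point correspond to the minimal primes of its henselized local ring \cite[Ch.~IX]{Ra}, and these finitely many ideals are defined on some \'etale neighbourhood. So, after refining $U$, every irreducible component of $f^{-1}(\mu(G))$ has at most one branch at $o$.

Embed $U$ in a normal projective surface $Y'$ that is smooth outside $o$. Since $f$ is biholomorphic near $o$, we can replace a neighbourhood of $o$ in $Y'$ by the corresponding neighbourhood of $E$ in $S$. The result is a smooth compact Moishezon surface $Y$, which is projective by \cite{CK}. It satisfies (i) and (ii).

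The two branches of $G$ at $p$ give two branches of $f^{-1}(\mu(G))$ at $o$. Let $D_+$ and $D_-$ be the strict transforms in $Y$ of the closures of the components containing them. These components have no other branches at $o$, so $D_\pm$ meet $E$ only at $p$, with the germs $x=y^\ell$ and $x=0$. The chart in (iii) is given by $x=\epsilon^\ell z$, $y=\epsilon w$ with small $\epsilon>0$.
\end{proof}

\section{Semipositive metrics}

The {\it weight} of a Hermitian metric on a line bundle, in a local holomorphic frame $e$, is the function $-\log|e|$. The metric is of class $C^r$, or semipositive, if its weights are of class $C^r$, or psh, respectively. Its curvature is $dd^c$ of the weights.

We keep the notation of Section~\ref{sec:chain}. Let $A$ be the pull-back to $Y$ of a very ample line bundle on $Y'$. It is trivial near $E$ and has a smooth metric with curvature $\alpha\ge0$. We will work with
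$$L=\cO_Y(D_+-D_-)\otimes A^{m}$$
for a large $m$. Let $\sigma$ be a meromorphic section of $\cO_Y(D_+-D_-)$ with divisor $D_+-D_-$. It is a frame outside $D_+\cup D_-$, while
\begin{equation}\label{frame}
e=(1-w^\ell/z)^{-1}\sigma
\end{equation}
is a frame in the chart at $p$. Near $E$, we regard $\sigma$ and $e$ as frames of $L$ as well. They agree on $E$ wherever both are defined, so $L|_E$ is trivial.

\begin{proposition}\label{yes}
For a suitable $m$, the bundle $L$ is nef and big, and it has a semipositive metric of class $C^r$ that is smooth, with positive curvature, on $Y\setminus E$.
\end{proposition}

\begin{proof}
By (\ref{Z}), the $\Q$-divisor $-Z$ is $\pi$-ample, so $NA-Z$ is ample for some positive integer $N$. Let $\omega$ be a K\"ahler form in its class, and let $\tau_i$ be the canonical sections of $\cO_Y(C_i)$, endowed with smooth metrics. By the Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma, there is a function $v\le0$ such that $v-\sum\gamma_i\log|\tau_i|$ is smooth on $Y$ and $dd^cv=\omega-N\alpha$ on $Y\setminus E$. Since $e^v\le1$, we have on $Y\setminus E$
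\begin{equation}\label{ev}
N\alpha+dd^ce^v\ \ge\ \Phi:=e^v(\omega+dv\wedge d^cv).
\end{equation}

Let $\eta(z)$ be a smooth function, equal to $1$ near $\{|z|\le1/3\}$ and to $0$ for $|z|\ge2/3$, and let $g=\log|1-w^\ell/z|$. Choose a smooth metric on $\cO_Y(D_+-D_-)$ such that, near $E$, we have $\log|\sigma|=\eta g$ in the chart and $|\sigma|=1$ outside it. This is possible because, by (\ref{frame}), the condition means $|e|=1$ where $\eta=1$. Let $\theta$ be the curvature of this metric.

Near $E$, the form $\theta$ vanishes except over the annulus $1/3\le|z|\le2/3$, where it equals $-dd^c(\eta g)$. There $g$ is pluriharmonic, $g$ and $g_z$ are $O(|w|^\ell)$, and $g_w=O(|w|^{\ell-1})$. So, as a Hermitian form in $X=(X_1,X_2)$,
$$|\theta(X)|\le {\rm const}\cdot|w|^\ell\Big(|X_1|^2+\frac{|X_2|^2}{|w|^2}\Big).$$
In the same region, $v-\ell\log|w|$ is smooth. Hence $e^v$ is comparable to $|w|^\ell$, and $X_2/w=\frac{2}{\ell}\,\partial v(X)+O(|X|)$. This gives $|\theta(X)|\le{\rm const}\cdot\Phi(X)$ near $E$. Away from $E$, the same holds by compactness. Therefore $\theta+K\Phi>0$ on $Y\setminus E$ for all large integers $K$.

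Put $m=KN$, take the product metric on $L$, and add $Ke^v$ to its weights. By (\ref{ev}), the new curvature $\theta+m\alpha+K\,dd^ce^v$ is positive on $Y\setminus E$. The weights are continuous and psh outside $E$, so they are psh. In suitable local coordinates, $e^v$ is a smooth function times $|x|^{\gamma_i}$ or $|x|^{\gamma_i}|y|^{\gamma_j}$. As all $\gamma_i>r$, the metric is of class $C^r$.

Restricting the metric to curves, we see that $L$ is nef. For large $K$ it is big, since $L^2=m^2A^2+O(m)>0$.
\end{proof}

\begin{proposition}\label{no}
There is no semipositive metric of class $C^s$ on $L$ over any neighbourhood of $E$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $u$ and $u_1$ be its weights in the frames $\sigma$ and $e$. They are psh functions of class $C^s$, the first one near $E\setminus\{p\}$ and the second one near the disc $\{|z|\le1,\ w=0\}$. By (\ref{frame}),
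\begin{equation}\label{uu}
u_1=u+\log|1-w^\ell/z|.
\end{equation}
Their restrictions define a continuous function on $E$ that is subharmonic on each component. It is constant because $E$ is compact and connected, and we normalize the metric so that the constant is $0$.

Let $\beta_i$ be the order of $u$ along $C_i$ with $p$ and the singular points of $E$ removed. By Proposition~\ref{integer}, all $\beta_i$ are positive, and those less than $s$ are integers. We check that they satisfy the assumptions of Lemma~\ref{narrow}.

The function $u$ is psh near $C_2\cup C_3$. Applying Proposition~\ref{cone} to $C_2$ and to $C_3$, with the discs $\Gamma_\nu$ taken in the adjacent components, we get the last two inequalities in (\ref{bet}).

For the first one, blow up the point $p$. The strict transform $\widetilde C_1$ of $C_1$ has self-intersection $-a_1-1$. Near the point where it meets the exceptional curve, we have coordinates $(z,w')$ with $w=zw'$ and $\widetilde C_1=\{w'=0\}$. By (\ref{uu}),
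$$u=u_1(z,zw')-\log|1-z^{\ell-1}(w')^\ell| .$$
Thus $u$ extends to a continuous psh function near the whole of $\widetilde C_1$, vanishing on it. Proposition~\ref{cone} gives $(a_1+1)\beta_1\ge d\beta_2$.

It remains to show that $\beta_1\le\ell$. Otherwise $u\le K|w|^b$ near the circle $\{|z|=1,\ w=0\}$ for some $b>\ell$. For small $t>0$, consider the analytic disc $\zeta\mapsto(\zeta^\ell,t\zeta)$, $|\zeta|\le1$. It is centered at $p$, and $w^\ell/z=t^\ell$ on its boundary. The maximum principle and (\ref{uu}) give
$$0=u_1(p)\le Kt^b+\log(1-t^\ell)\le Kt^b-t^\ell,$$
which is false for small $t$.

By Lemma~\ref{narrow}, we have $\beta_3<\beta_2<s$, so both numbers are integers. The same lemma gives $\beta_2-\beta_3<1$, a contradiction.
\end{proof}

Together, the two propositions give

\begin{theorem}\label{bundle}
For any $0\le r<s$, there is a nef and big line bundle on a smooth projective surface that has a semipositive metric of class $C^r$ and none of class $C^s$.
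\end{theorem}

\begin{corollary}\label{forms}
For any integer $k\ge0$, there is a closed semipositive $(1,1)$-form with $C^k$ coefficients on a smooth projective surface that is not cohomologous to any closed semipositive $(1,1)$-form with $C^{k+1}$ coefficients.
\end{corollary}

\begin{proof}
Take the curvature of the metric from Theorem~\ref{bundle} with $r=k+2$ and $s=k+5/2$. By the $\partial\bar\partial$-lemma and the Schauder estimates, a cohomologous closed $(1,1)$-form with $C^{k+1}$ coefficients is the curvature of a metric of class $C^s$.
\end{proof}

\section{Exhaustions}

Let $M$ be the total space of the dual bundle $L^{-1}$. We identify $Y$ with its zero section. The frames dual to $\sigma$ and $e$ give fibre coordinates $\xi$ over a neighbourhood of $E$. These agree over $E$, so $M|_E=E\times\C$. Denote $\D_R=\{|\xi|<R\}$, $0<R\le\infty$. The next step rests on the classical correspondence between semipositive metrics and pseudoconvex disc bundles, cf.\ \cite{Gr}.

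\begin{proposition}\label{const}
Any psh function $\rho$ of class $C^s$ on a neighbourhood of $E\times\D_R$ in $M$ is constant on $E\times\D_R$.
\end{proposition}

\begin{proof}
The function $\rho$ is constant on each curve $E\times\{\xi\}$, so on $E\times\D_R$ it equals a subharmonic function $g(\xi)$. Suppose $g$ is not constant. Let $\widetilde\rho$ be the average of $e^\rho$ over the rotations of the fibres. It is psh and of class $C^s$ near $E\times\D_R$. In either fibre coordinate, $\widetilde\rho=F(y,\log|\xi|)$, where $y\in Y$ and $F(y,\cdot)$ is convex and nondecreasing.

For $y\in E$, the function $F(y,t)=G(t)$ does not depend on $y$. By Jensen's inequality and subharmonicity, $G(t)\ge e^{g(0)}=G(-\infty)$, with equality only if $g=g(0)$ on the circle $|\xi|=e^t$. Hence $G$ is not constant. Choose $t_0<t_1<t_2<t_3<\log R$ with $G(t_0)<G(t_1)$, and put $c=G(t_2)$. By continuity and convexity, there is $\kappa>0$ such that, for all $y$ near $E$,
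$$F(y,t_1)<c<F(y,t_3)$$
and the slope of $F(y,\cdot)$ on $[t_1,t_3]$ is at least $\kappa$.

Let $t(y)\in(t_1,t_3)$ be the solution of $F(y,t)=c$. It is of class $C^s$. For $s\ge1$ this is the implicit function theorem, and for $s<1$ it follows from
$$\kappa\,|t(y)-t(y')|\le|F(y,t(y'))-F(y',t(y'))|.$$
Over a small coordinate ball, the Hartogs domain $\{|\xi|<e^{t(y)}\}$ coincides with $\{|\xi|<e^{t_3},\ \widetilde\rho<c\}$. It is therefore pseudoconvex, and $-t(y)$ is psh. The discs $\{|\xi|<e^{t(y)}\}$ do not depend on the choice of the fibre coordinate, so they are the unit discs of a metric on $L^{-1}$ near $E$. The dual metric on $L$ has the weights $-t(y)$, which contradicts Proposition~\ref{no}.
\end{proof}

\begin{theorem}\label{qproj}
For any $0\le r<s$, there are a smooth quasi-projective threefold $M$ and a compact curve $E\subset M$ such that
\begin{enumerate}
\item[(i)] $M$ has a psh exhaustion of class $C^r$;
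\item[(ii)] no open set $\Omega$ with $E\subset\Omega\subset M$ has a psh exhaustion of class $C^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be as above, and let $\varphi$ be a local weight of the metric from Proposition~\ref{yes}. The squared dual norm $|\xi|^2e^{2\varphi}$ is psh and of class $C^r$. It is an exhaustion because $Y$ is compact.

Given $\Omega$, let $R\le\infty$ be the largest radius with $E\times\D_R\subset\Omega$. Then $E\times\D_R$ is not relatively compact in $\Omega$. By Proposition~\ref{const}, every psh function of class $C^s$ on $\Omega$ is constant on this set, so it is not an exhaustion.
\end{proof}

\begin{remark}{\rm
Take $r=k\ge2$ and $s=k+1$, and let $\Omega$ be the unit disc bundle. It is a pseudoconvex domain with $C^k$ boundary in a projective threefold. It has a psh defining function of class $C^k$, and no psh exhaustion of class $C^{k+1}$.}
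\end{remark}

To prescribe the smoothness exactly, we place a sequence of these curves in one surface.

\begin{theorem}\label{exact}
For any $r\ge0$, there is a connected complex threefold that has a psh exhaustion of class $C^r$ and none of class $C^s$ for any $s>r$.
\end{theorem}

\begin{proof}
For $j=1,2,\ldots$, let $Y_j$, $E_j$, $L_j$ be the objects constructed for the pair $r$, $r+1/j$, and let $h_j$ be the metric from Proposition~\ref{yes}. At a smooth point of $E_j$, choose a chart $(x,y)$ in which $E_j=\{x=0\}$ and $L_j$ is trivial, and which contains the closure of the bidisc $B=\{|x|<1/3,\ |y|<1\}$. Put
$$W_j=Y_j\setminus\{|x|=1/3,\ |y|\le1\}.$$
This is a neighbourhood of $E_j$. Glue all $W_j$ to $V=\C\times\{|y|<1\}$ by identifying $B\subset W_j$ with its translate $B+(j,0)\subset V$. The boundary of $B$ in $W_j$ lies in $\{|y|=1\}$, so the graph of this identification is closed in $W_j\times V$. We thus get a Hausdorff complex surface $X$. The bundles $L_j$ and the trivial bundle on $V$ glue to a line bundle $L$ on $X$.

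The curves $E_j$ form a locally finite family in $X$. The line $\Lambda=\C\times\{0\}$ is closed in $X$ and meets each of them once. Let $\mu:X\to X'$ be the contraction of all $E_j$. Then $\mu(\Lambda)$ is a closed, irreducible, noncompact curve in $X'$, hence Stein. By Siu's theorem that a Stein subvariety of a complex space has a Stein neighbourhood \cite{Si}, it has a connected Stein neighbourhood $T'$. The surface $T=\mu^{-1}(T')$ is connected and contains all $E_j$. Pulling back a smooth strictly psh exhaustion of $T'$, we get a smooth psh exhaustion $\psi$ of $T$ that is strictly psh outside $\bigcup E_j$.

By a partition of unity, choose a metric on $L|_T$ that equals $h_j$ near each $E_j$ and is smooth outside $\bigcup E_j$. It is of class $C^r$ and semipositive on a neighbourhood of $\bigcup E_j$. Adding $\chi\circ\psi$ to its weights, with $\chi$ smooth, convex and increasing fast enough, makes it semipositive on $T$.

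On the total space of $L^{-1}|_T$, the sum of $\psi$ and the squared norm is then a psh exhaustion of class $C^r$. Given $s>r$, choose $j$ with $r+1/j\le s$. By Proposition~\ref{const}, every psh function of class $C^s$ on this threefold is constant on the closed noncompact set $E_j\times\C$.
\end{proof}

\begin{remark}{\rm
Taking products with $\C^{n-3}$, we get such manifolds in every dimension $n\ge3$. By the result on surfaces from \cite{Reg} quoted in the Introduction, there are none in dimension two.}
\end{remark}

\section{Open questions}

We close with three questions that the construction does not answer.

\medskip
I. {\sl All finite classes.} Each of our examples has a finite bound on the smoothness of its psh exhaustions. {\it If a manifold has a $C^k$ psh exhaustion for every finite $k$, is it weakly 1-complete?}

\medskip
II. {\sl Algebraic thresholds.} For a line bundle with a continuous semipositive metric, consider the supremum of the $r$ for which it has one of class $C^r$. For our bundle $L$, the proofs place this number between $\gamma_3$ and $\ell(a_1+1)/d$. {\it For a nef and big line bundle on a surface, is it always rational or infinite?}

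\medskip
III. {\sl Minimal kernels.} The minimal kernel $\Sigma^k$ of a manifold is the set of points at which no $C^k$ psh exhaustion is strictly psh \cite{ST}. Whether it depends on $k$ is recorded as open in \cite{BM}. For the threefold $M$ of Theorem~\ref{qproj} with $r=k$ and $s=k+1$, the set $\Sigma^k$ lies in the hypersurface $Y\cup M|_E$, while $\Sigma^{k+1}=M$. The latter holds only because $M$ has no $C^{k+1}$ psh exhaustion at all. {\it Can the minimal kernels differ on a manifold that has a smooth psh exhaustion?}

\begin{thebibliography}{99}

\bibitem{Ar66} M.~Artin, {\it On isolated rational singularities of surfaces}, Amer. J. Math. {\bf 88} (1966), 129--136.

\bibitem{Ar70} M.~Artin, {\it Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. {\bf 91} (1970), 88--135.

\bibitem{BM} F.~Bianchi and S.~Mongodi, {\it On minimal kernels and Levi currents on weakly complete complex manifolds}, Proc. Amer. Math. Soc. {\bf 150} (2022), 3927--3939.

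\bibitem{Br} M.~Brunella, {\it On K\"ahler surfaces with semipositive Ricci curvature}, Riv. Mat. Univ. Parma {\bf 1} (2010), 441--450.

\bibitem{CK} W.-L.~Chow and K.~Kodaira, {\it On analytic surfaces with two independent meromorphic functions}, Proc. Nat. Acad. Sci. USA {\bf 38} (1952), 319--325.

\bibitem{DPS} J.-P.~Demailly, T.~Peternell and M.~Schneider, {\it Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. {\bf 3} (1994), 295--345.

\bibitem{FT} S.~Filip and V.~Tosatti, {\it Smooth and rough positive currents}, Ann. Inst. Fourier {\bf 68} (2018), 2981--2999.

\bibitem{Gr} H.~Grauert, {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. {\bf 146} (1962), 331--368.

\bibitem{Ha} T.~Harz, {\it On smoothing of plurisubharmonic functions on unbounded domains}, arXiv:2104.14448.

\bibitem{Ko} T.~Koike, {\it Linearization of transition functions of a semi-positive line bundle along a certain submanifold}, arXiv:2002.07830.

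\bibitem{Li} J.~Lipman, {\it Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES {\bf 36} (1969), 195--279.

\bibitem{MT} S.~Mongodi and G.~Tomassini, {\it Minimal kernels and compact analytic objects in complex surfaces}, arXiv:1904.04059.

\bibitem{Ra} M.~Raynaud, {\it Anneaux locaux hens\'eliens}, Lecture Notes in Math. {\bf 169}, Springer, 1970.

\bibitem{Reg} {\it Regularity of plurisubharmonic exhaustions and related problems}, preprint, December 2026, arXiv:2612.09791.

\bibitem{Ri} R.~Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.

\bibitem{Si} Y.-T.~Siu, {\it Every Stein subvariety admits a Stein neighborhood}, Invent. Math. {\bf 38} (1976), 89--100.

\bibitem{ST} Z.~Slodkowski and G.~Tomassini, {\it Minimal kernels of weakly complete spaces}, J. Funct. Anal. {\bf 210} (2004), 125--147.

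\bibitem{To} V.~Tosatti, {\it Semipositive line bundles and $(1,1)$-classes}, arXiv:2309.00580.

\end{thebibliography}

\end{document}
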